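\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mx}{\mathcal{M}_x}
\newcommand{\Mf}{\mathcal{M}_f}
\newcommand{\Mfhat}{\widehat{\mathcal{M}_f}}
\newcommand{\TM}{\Theta_M}
\newcommand{\tgx}{\theta^g_x}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of Clarke's theorem on the $L^2$ topology]
{A short proof of Clarke's theorem on the $L^2$ topology of the
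  manifold of Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Clarke proved that the distance function $d$ of the $L^2$ metric on
  the manifold of Riemannian metrics induces the same topology as an
  $L^1$-type metric $\TM$, and that their completions are naturally
  homeomorphic.  We give a short, self-contained proof.  A single
  explicit path between two metrics yields the inequality $d^2 \leq
  288\,n\,\TM$, where $n$ is the dimension of the base manifold.  The
  description of the completion by finite-volume semimetrics is
  obtained along the way, as is Clarke's criterion for convergence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth, closed manifold $M$ of dimension $n \geq 1$, and write
$\M$ for the Fr\'echet manifold of smooth Riemannian metrics on it.
The $L^2$ metric on $\M$ goes back to Ebin \cite{Ebin}, and its
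curvature and geodesics were found in \cite{FG,GM}.  Clarke showed
that its distance function $d$ separates points \cite{C10}, identified
the points of the completion $\overline{(\M,d)}$ \cite{C13a}, and then
determined the topology of this completion \cite{C11}.  Our purpose is
to give an elementary proof of the last result that does not assume
the first two.

To state it, let $\Mx$ be the cone of scalar products on $T_xM$, and
let $\overline{\Mx}$ be the set of positive semidefinite forms on
$T_xM$ with all degenerate forms collapsed to one point.  Let $\Mfhat$
consist of the measurable, finite-volume sections of $\bigcup_x
\overline{\Mx}$, up to equality almost everywhere.  Given a reference
metric $g \in \M$, let $\tgx$ be the distance function of the
Riemannian metric
\[
  \langle h,k\rangle^0_a = \tr(a^{-1}h\,a^{-1}k)\,\det(g(x)^{-1}a)
\]
on $\Mx$.  It extends to a metric on $\overline{\Mx}$ (Lemma
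\ref{lem:fiber}).  The following is the main theorem of Clarke's paper
\cite[Thm.~4.13]{C11}, with a quantitative supplement.

\begin{theorem*}[Theorems \ref{thm:theta} and \ref{thm:main}]
  The formula
  \[
    \TM(g_0,g_1) = \int_M \tgx(g_0(x),g_1(x))\,d\mu_g
  \]
  defines a complete metric on $\Mfhat$, in which $\M$ is dense.  The
  identity of $\M$ extends to a homeomorphism from $\overline{(\M,d)}$
  onto $(\Mfhat,\TM)$.  Under this identification, all $g_0,g_1 \in
  \Mfhat$ satisfy
  \begin{equation}\label{eq:main}
    \frac{d(g_0,g_1)^2}{288\,n} \leq \TM(g_0,g_1) \leq
    d(g_0,g_1)\left(\sqrt{\Vol(M,g_0)} +
      \frac{\sqrt n}{4}\,d(g_0,g_1)\right).
  \end{equation}
\end{theorem*}

Up to constants, the right-hand inequality is \cite[Prop.~27]{C10}.
Clarke points out in \cite[\S 3.1]{C11} that an estimate in the other
direction would settle the topological question.  Lacking one, he
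starts from the completion theorem of \cite{C13a}, treats bounded
limits by cut-off arguments, and reaches general limits by conformal
changes.

The shortest route we know through the later literature uses the exact
formula for $d$ as the $L^2$ norm of a fiberwise distance.  This
formula is due to Clarke \cite[Thm.~3.8]{C13b} and has a simpler proof
by Cavallucci and Su \cite[App.~B]{CS}.  From it, Cavallucci
\cite{Cav} identified the completion with a space of $L^2$ sections,
whose fiber is a Euclidean cone (see also Lenze \cite[\S 2.2]{Lenze}).
One can then obtain the theorem by comparing the cone distance with
$\tgx$.  The main work on this route lies in the exact formula, for
which nearly minimizing paths must be chosen in the fibers and then
patched into a path of smooth metrics.

The proof below removes that step.  Since we may lose a constant
factor, we can join two points of $\Mx$ by a path given by one
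formula, which depends smoothly on the endpoints.  Applied in every
fiber at once, it is already a path in $\M$, and its length gives the
left-hand side of \eqref{eq:main}.  Only linear algebra and standard
integration theory are needed.  In exchange, we do not recover the
exact value of $d$.

The path shrinks the first metric conformally, moves it to the
shrunken second metric, and expands again.  This three-step scheme is
Clarke's \cite[Prop.~4.1]{C13a}; see also Mio \cite[Lemma 3.4]{Mio}.
There, the conformal factor is a cut-off function tending to zero
where the two metrics differ, so the resulting bound sees only the
volume of that set.  The new point here is to shrink at each point by
an amount that depends on how far apart the two metrics are at that
point.

Section \ref{sec:prelim} fixes notation and records two derivative
bounds.  In Section \ref{sec:theta} we construct the path, use it to
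estimate $\tgx$, and find the completion of $(\M,\TM)$.  Section
\ref{sec:conv} contains the proof of \eqref{eq:main}, the
homeomorphism, and a criterion for convergence.

\section{The manifold of Riemannian metrics}\label{sec:prelim}

\subsection{Metrics and semimetrics}

\begin{convention}
  A reference metric $g \in \M$ is fixed throughout, and
  measure-theoretic terms refer to its volume measure $\mu_g$.  No
  orientation is needed.  Paths are piecewise smooth, and a prime
  denotes the derivative in $t$.
\end{convention}

We write $\cl(\Mx)$ for the cone of positive semidefinite forms on
$T_xM$ and $\partial\Mx$ for the degenerate ones, so that
$\overline{\Mx} = \cl(\Mx)/\partial\Mx$ as a set.  The volume density
\[
  v(a) := \sqrt{\det(g(x)^{-1}a)}, \qquad a \in \cl(\Mx),
\]
is continuous and vanishes exactly on $\partial\Mx$.  For $a \in \Mx$
and a symmetric form $h$ on $T_xM$, put $|h|_a^2 :=
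\tr((a^{-1}h)^2)$.  The $L^2$ metric assigns to a tangent vector $h$
at $\tilde g \in \M$ the norm given by
\[
  \|h\|_{\tilde g}^2 := \int_M v(\tilde g)\,|h|_{\tilde g}^2\,d\mu_g .
\]
In this notation, the two distance functions of the introduction are
\[
  d(g_0,g_1) = \inf \int \|g_t'\|_{g_t}\,dt, \qquad
  \tgx(a,b) = \inf \int v(c_t)\,|c_t'|_{c_t}\,dt,
\]
where $g_t$ ranges over paths in $\M$ from $g_0$ to $g_1$, and $c_t$
over paths in $\Mx$ from $a$ to $b$.  As a Riemannian distance in
finite dimensions, $\tgx$ is a metric inducing the usual topology of
$\Mx$.

A \emph{semimetric} is a measurable section $\tilde g$ of $S^2T^*M$
with $\tilde g(x) \in \cl(\Mx)$ for all $x$.  We set $\Vol(E,\tilde g)
:= \int_E v(\tilde g)\,d\mu_g$ and denote by $\Mf$ the set of
semimetrics with $\Vol(M,\tilde g) < \infty$.  The space $\Mfhat$ is
the quotient of $\Mf$ in which two semimetrics are identified if, at
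almost every point, they are equal or both degenerate.  We use the
same symbol for a semimetric and its class.

\subsection{Two derivative bounds}

\begin{lemma}\label{lem:deriv}
  For any path $c_t$ in $\Mx$ and any nonzero $X \in T_xM$,
  \[
    \left|\frac{d}{dt}v(c_t)\right| \leq
    \frac{\sqrt n}{2}\,v(c_t)\,|c_t'|_{c_t}
    \qquad\text{and}\qquad
    \left|\frac{d}{dt}\log c_t(X,X)\right| \leq |c_t'|_{c_t}.
  \]
\end{lemma}

\begin{proof}
  Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of the
  $c_t$-self-adjoint operator $c_t^{-1}c_t'$, so that $|c_t'|_{c_t}^2
  = \sum\lambda_i^2$.  The first derivative equals $\frac12
  v(c_t)\sum\lambda_i$, and the Cauchy--Schwarz inequality applies.
  The second is the Rayleigh quotient $c_t'(X,X)/c_t(X,X)$, whose
  absolute value is at most $\max|\lambda_i|$.
\end{proof}

\section{The metric $\TM$}\label{sec:theta}

\subsection{An explicit path}

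Let $a,b \in \Mx$, and let $H := \log(a^{-1}b)$.  In a basis in which
$a$ is the identity matrix and $b = \diag(e^{h_1},\dots,e^{h_n})$, we
have $H = \diag(h_1,\dots,h_n)$, and $ae^{sH}$ is the scalar product
$\diag(e^{sh_1},\dots,e^{sh_n})$.  We will use three quantities, each
symmetric in $a$ and $b$:
\[
  \ell = \ell(a,b) := \sqrt{\tr (H^2)}, \qquad
  m := \min\{1,\ell\}, \qquad
  w := \max\{v(a),v(b)\}.
\]
Since $|h_i| \leq \ell$ for all $i$,
\begin{equation}\label{eq:order}
  e^{-\ell}a \leq b \leq e^{\ell}a .
\end{equation}
(Here $\ell$ and $s \mapsto ae^{sH}$ are the classical distance and
geodesic of the symmetric space $\Mx$ \cite[Ch.~II.10]{BH}, although
we will not use this.)

\begin{definition}\label{dfn:path}
  Put $\varepsilon := 1/(1+\ell^2)$.  Let $(r_t,s_t)$, $t \in [0,3]$,
  be the planar path that passes through
  \[
    (1,0),\quad (\varepsilon,0),\quad (\varepsilon,1),\quad (1,1)
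  \]
  at times $t = 0,1,2,3$ and is affine in between.  The \emph{standard
    path} from $a$ to $b$ is
  \[
    c_t := r_t^{4/n}\,a\,e^{s_tH} \in \Mx .
  \]
\end{definition}

The principal logarithm is analytic on the set of matrices with no
eigenvalue in $(-\infty,0]$.  Hence $H$ and $\ell^2$ are smooth
functions of $(a,b)$, and $c_t$ is a smooth function of $(a,b,t)$ on
each of the three time intervals.

\begin{lemma}\label{lem:path}
  The standard path satisfies
  \[
    v(c_t) \leq w \qquad\text{and}\qquad
    \sqrt{v(c_t)}\,|c_t'|_{c_t} \leq 4m\sqrt{w}.
  \]
\end{lemma}

\begin{proof}
  In the basis above, we compute
  \[
    v(c_t) = r_t^2\,v(a)^{1-s_t}v(b)^{s_t} \leq r_t^2\,w, \qquad
    c_t^{-1}c_t' = \frac{4r_t'}{n\,r_t}\,I + s_t'H .
  \]
  The first claim follows, as does the estimate
  \[
    \sqrt{v(c_t)}\,|c_t'|_{c_t} \leq \sqrt w
    \left(\frac{4}{\sqrt n}\,|r_t'| + r_t\,|s_t'|\,\ell\right).
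  \]
  On the first and third intervals, $s_t' = 0$ and $|r_t'| =
  \ell^2/(1+\ell^2) \leq m$.  On the second, $r_t' = 0$ and
  $r_t|s_t'|\ell = \ell/(1+\ell^2) \leq m$.
\end{proof}

\subsection{Estimates for $\tgx$}

We next show that the standard path minimizes length up to a constant
factor.

\begin{proposition}\label{prop:fiber}
  For all $a,b \in \Mx$,
  \[
    \frac{mw}{2n} \leq \tgx(a,b) \leq 12\,mw .
  \]
\end{proposition}

\begin{proof}
  By Lemma \ref{lem:path}, the standard path has $v(c_t)|c_t'|_{c_t}
  \leq 4mw$ on $[0,3]$.  This gives the upper bound.

  For the lower bound, we may assume by symmetry that $w = v(a)$.  Let
  $X$ be an eigenvector of $H$ whose eigenvalue $h$ has the largest
  absolute value.  Then $|h| \geq \ell/\sqrt n$ and $b(X,X) =
  e^ha(X,X)$.  Given any path $c_t$, $t \in [0,1]$, from $a$ to $b$,
  consider the Lipschitz function
  \[
    u_t := \min\left\{1,\
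      \left|\log\frac{c_t(X,X)}{b(X,X)}\right|\right\}.
  \]
  It satisfies $u_0 \geq m/\sqrt n$ and $u_1 = 0$.  By Lemma
  \ref{lem:deriv} and the product rule, for almost every $t$,
  \[
    \left|\frac{d}{dt}\bigl(v(c_t)u_t\bigr)\right| \leq
    \left(\frac{\sqrt n}{2}+1\right)v(c_t)\,|c_t'|_{c_t} \leq
    2\sqrt n\;v(c_t)\,|c_t'|_{c_t}.
  \]
  Integrating and taking the infimum over paths gives $mw/\sqrt n \leq
  2\sqrt n\,\tgx(a,b)$.
\end{proof}

The use of $\log c(X,X)$ as a test function is borrowed from
Thompson's metric on a cone \cite{Thompson}.  The proposition gives a
quick proof of Clarke's description of the completed fiber
\cite[Thm.~4.14]{C13a}.

\begin{lemma}\label{lem:fiber}
  The function $\tgx$ extends continuously to $\cl(\Mx) \times
  \cl(\Mx)$, where it satisfies
  \begin{equation}\label{eq:vol}
    \frac{2}{\sqrt n}\,|v(a)-v(b)| \leq \tgx(a,b) \leq
    12\max\{v(a),v(b)\}.
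  \end{equation}
  The extension induces a complete metric on $\overline{\Mx}$.
  Moreover, $\tgx(a_k,a) \to 0$ is equivalent to $a_k \to a$ if $a \in
  \Mx$, and to $v(a_k) \to 0$ if $a \in \partial\Mx$.
\end{lemma}

\begin{proof}
  On $\Mx$, \eqref{eq:vol} follows from Lemma \ref{lem:deriv} and
  Proposition \ref{prop:fiber}.  A sequence in $\Mx$ that converges in
  the usual sense to some $a \in \cl(\Mx)$ is $\tgx$-Cauchy: this is
  clear if $a \in \Mx$, and follows from \eqref{eq:vol} if $v(a) = 0$.
  So $\tgx$ has a limit at every point of $\cl(\Mx) \times \cl(\Mx)$,
  and therefore extends continuously.  The triangle inequality and
  \eqref{eq:vol} persist.  By \eqref{eq:vol}, a degenerate form has
  distance zero from every degenerate form and positive distance from
  every point of $\Mx$, so we obtain a metric on $\overline{\Mx}$.

  Let $\{a_k\} \subset \cl(\Mx)$ be $\tgx$-Cauchy.  Then $v(a_k)$
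  converges by \eqref{eq:vol}.  If the limit is zero, then
  $\tgx(a_k,0) \to 0$.  If it is positive, then $a_k \in \Mx$ for
  large $k$, and Proposition \ref{prop:fiber} gives $\ell(a_j,a_k) \to
  0$ as $j,k \to \infty$.  By \eqref{eq:order}, $\log a_k(X,X)$ then
  converges for each $X \neq 0$.  By polarization, $a_k$ converges to
  a point of $\Mx$ in the usual sense, and hence with respect to
  $\tgx$.  This proves completeness and, together with \eqref{eq:vol},
  the last assertion.
\end{proof}

\subsection{The completion of $(\M,\TM)$}

A local $g$-orthonormal frame identifies the spaces $(\cl(\Mx),\tgx)$
with a single space of matrices, independent of $x$.  Thus, for
semimetrics $g_0$ and $g_1$, the integrand in
\[
  \TM(g_0,g_1) := \int_M \tgx(g_0(x),g_1(x))\,d\mu_g
\]
is measurable.  By Lemma \ref{lem:fiber}, $\TM$ is finite on $\Mf$ and
induces a metric on $\Mfhat$, and any two semimetrics satisfy
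\begin{equation}\label{eq:L1}
  \int_M |v(g_0)-v(g_1)|\,d\mu_g \leq \frac{\sqrt n}{2}\,\TM(g_0,g_1).
\end{equation}

In the next theorem, completeness comes from the Riesz--Fischer
argument, as in \cite[\S 3.3]{C11}.  Density, which is deduced there
from \cite{C13a}, is proved directly.

\begin{theorem}\label{thm:theta}
  The metric space $(\Mfhat,\TM)$ is complete, and $\M$ is dense in
  it.  It is therefore the completion of $(\M,\TM)$.
\end{theorem}

\begin{proof}
  Given a Cauchy sequence $\{g_k\}_{k \geq 1}$, pass to a subsequence
  with $\sum_k \TM(g_k,g_{k+1}) < \infty$.  By monotone convergence,
  $\sum_k \tgx(g_k(x),g_{k+1}(x))$ is finite for almost every $x$, and
  for such $x$ the sequence $\{g_k(x)\}$ is $\tgx$-Cauchy.  Define a
  semimetric by $g_0(x) := \lim g_k(x)$ on the measurable set where
  this limit exists and is positive definite, and $g_0(x) := 0$
  elsewhere.  Lemma \ref{lem:fiber} gives $\tgx(g_k(x),g_0(x)) \to 0$
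  almost everywhere.  By Fatou's lemma,
  \[
    \TM(g_k,g_0) \leq \liminf_{j\to\infty}\TM(g_k,g_j),
  \]
  and the right-hand side tends to zero as $k \to \infty$.  By
  \eqref{eq:L1}, $g_0$ has finite volume.  This proves completeness.

  For density, let $g_0 \in \Mf$ be arbitrary.  The sets $E_k := \{x
  \mid k^{-1}g(x) \leq g_0(x) \leq kg(x)\}$ increase to $\{v(g_0) >
  0\}$.  If $g_k$ equals $g_0$ on $E_k$ and $k^{-1}g$ elsewhere, then
  by \eqref{eq:vol},
  \[
    \TM(g_k,g_0) \leq 12\left(\Vol(M \setminus E_k,g_0) +
      k^{-n/2}\Vol(M,g)\right) \longrightarrow 0 .
  \]
  So it suffices to approximate each $g_k$.  We have $g_k = ge^{H}$,
  where $H$ is a bounded measurable section of the vector bundle of
  $g$-self-adjoint endomorphisms.  Mollification and a partition of
  unity give uniformly bounded smooth sections $H_j$ of this bundle
  with $H_j \to H$ almost everywhere.  The metrics $ge^{H_j} \in \M$
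  have uniformly bounded volume densities and converge to $g_k$ almost
  everywhere.  By \eqref{eq:vol} and dominated convergence,
  $\TM(ge^{H_j},g_k) \to 0$ as $j \to \infty$.
\end{proof}

\section{Convergence results}\label{sec:conv}

\subsection{Comparison of $d$ and $\TM$ on $\M$}

\begin{proposition}\label{prop:compare}
  All $g_0,g_1 \in \M$ satisfy \eqref{eq:main}, as well as
  \begin{equation}\label{eq:sqrtvol}
    \left|\sqrt{\Vol(M,g_1)}-\sqrt{\Vol(M,g_0)}\right| \leq
    \frac{\sqrt n}{4}\,d(g_0,g_1).
  \end{equation}
  In particular, $d$ is a metric on $\M$.
\end{proposition}

\begin{proof}
  For each $x$, let $c_t(x)$, $t \in [0,3]$, be the standard path from
  $g_0(x)$ to $g_1(x)$.  Because the standard path depends smoothly on
  its endpoints, $c_t$ is a path in $\M$.  Regard $m$ and $w$ as
  functions of $x$.  Lemma \ref{lem:path}, the inequality $m^2 \leq
  m$, and Proposition \ref{prop:fiber} give
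  \[
    \|c_t'\|_{c_t}^2 \leq 16\int_M m^2w\,d\mu_g \leq
    16\int_M mw\,d\mu_g \leq 32\,n\,\TM(g_0,g_1).
  \]
  Hence $d(g_0,g_1) \leq 3\sqrt{32\,n\,\TM(g_0,g_1)}$, which is the
  left-hand side of \eqref{eq:main}.

  For the other two estimates we follow \cite[Lemma 12 and
  Prop.~27]{C10}.  Let $g_t$, $t \in [0,1]$, be any path in $\M$ from
  $g_0$ to $g_1$.  Denote its length by $L$, and put $V_t :=
  \Vol(M,g_t)$.  By the Cauchy--Schwarz inequality,
  \[
    \sigma_t := \int_M v(g_t)\,|g_t'|_{g_t}\,d\mu_g \leq
    \sqrt{V_t}\;\|g_t'\|_{g_t}.
  \]
  Lemma \ref{lem:deriv} gives $|V_t'| \leq \frac{\sqrt
    n}{2}\sigma_t$, so $|(\sqrt{V_t})'| \leq \frac{\sqrt
    n}{4}\|g_t'\|_{g_t}$.  Thus $|\sqrt{V_t}-\sqrt{V_0}| \leq
  \frac{\sqrt n}{4}L$ for all $t$.  By the definition of $\tgx$ and
  Fubini's theorem,
  \[
    \TM(g_0,g_1) \leq \int_0^1\sigma_t\,dt \leq
    L\left(\sqrt{V_0}+\frac{\sqrt n}{4}L\right).
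  \]
  Taking the infimum over paths yields \eqref{eq:sqrtvol} and the
  right-hand side of \eqref{eq:main}.
\end{proof}

\subsection{The two completions}

\begin{theorem}\label{thm:main}
  A sequence in $\M$ is Cauchy for $d$ exactly when it is Cauchy for
  $\TM$.  The identity of $\M$ extends to a homeomorphism
  \[
    \Omega : \overline{(\M,d)} \longrightarrow (\Mfhat,\TM) =
    \overline{(\M,\TM)}.
  \]
  If $d$ is transported to $\Mfhat$ by $\Omega$, then \eqref{eq:main}
  holds on all of $\Mfhat$.
\end{theorem}

\begin{proof}
  A $d$-Cauchy sequence has bounded volumes by \eqref{eq:sqrtvol}, so
  it is $\TM$-Cauchy by the right-hand side of \eqref{eq:main}.  The
  left-hand side gives the converse.

  Take two $d$-Cauchy sequences, representing $\xi_0,\xi_1 \in
  \overline{(\M,d)}$.  By Theorem \ref{thm:theta}, they have
  $\TM$-limits $g_0,g_1 \in \Mfhat$.  Apply \eqref{eq:main} to their
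  $k$-th terms and let $k \to \infty$.  The volumes converge by
  \eqref{eq:L1}, so
  \[
    \frac{d(\xi_0,\xi_1)^2}{288\,n} \leq \TM(g_0,g_1) \leq
    d(\xi_0,\xi_1)\left(\sqrt{\Vol(M,g_0)} +
      \frac{\sqrt n}{4}\,d(\xi_0,\xi_1)\right).
  \]
  By the second inequality, $\Omega(\xi_0) := g_0$ is well defined and
  $\Omega$ is continuous.  By the first, $\Omega$ is injective and its
  inverse is continuous.  Finally, every element of $\Mfhat$ is the
  $\TM$-limit of a sequence in $\M$ by Theorem \ref{thm:theta}.  This
  sequence is $d$-Cauchy, so $\Omega$ is onto.
\end{proof}

\begin{remark}
  The map $\Omega$ is the bijection used in \cite{C11,C13a}.  That
  bijection sends a $d$-Cauchy sequence to the $\omega$-limit $g_0$ of
  a subsequence $\{g_k\}$.  This means that $\sum d(g_k,g_{k+1}) <
  \infty$ and that, for almost every $x$, we have $v(g_k(x)) \to 0$ if
  $g_0(x)$ is degenerate and $g_k(x) \to g_0(x)$ otherwise.  By Lemma
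  \ref{lem:fiber}, the pointwise condition says exactly that
  $\tgx(g_k(x),g_0(x)) \to 0$ almost everywhere.  The proof of Theorem
  \ref{thm:theta} shows that such a subsequence exists and, by Fatou's
  lemma, that any such $g_0$ is the $\TM$-limit.
\end{remark}

\subsection{A criterion for convergence}

We finish with the criterion of \cite[Thm.~4.15]{C11}, which is stated
there for limits in $\M$.  The argument works for any limit in the
completion.

\begin{corollary}
  Let $g_k,g_0 \in \Mf$.  Then $d(g_k,g_0) \to 0$ if and only if both
  of the following hold:
  \begin{enumerate}
  \item $g_k \to g_0$ in measure on the set $\{v(g_0) > 0\}$;
  \item $v(g_k) \to v(g_0)$ in $L^1(M,\mu_g)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By Theorem \ref{thm:main}, we may replace $d$ with $\TM$.  Suppose
  that $\TM(g_k,g_0) \to 0$.  Then (2) follows from \eqref{eq:L1}.
  Every subsequence has a further subsequence along which
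  $\tgx(g_k(x),g_0(x)) \to 0$ almost everywhere, so Lemma
  \ref{lem:fiber} gives (1).

  Conversely, assume (1) and (2).  Every subsequence has a further
  subsequence along which both limits hold almost everywhere and the
  functions $v(g_k)$ have a common integrable bound.  Along it,
  $\tgx(g_k(x),g_0(x)) \to 0$ almost everywhere by Lemma
  \ref{lem:fiber}.  By \eqref{eq:vol} and dominated convergence,
  $\TM(g_k,g_0) \to 0$ along this subsequence.  Since the first
  subsequence was arbitrary, the whole sequence converges.
\end{proof}

\end{document}
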